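\documentclass{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.5cm,bottom=2.5cm,right=2cm,left=2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\ex}{\mathrm e}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\TW}{(\mathrm{TW}_c)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Every slow travelling wave of the Gross--Pitaevskii equation has vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jones, Putterman and Roberts conjectured that the travelling waves of the Gross--Pitaevskii equation have vortices when their speed is small. This has been verified on several families of solutions whose energy is known in advance. We prove it for all finite energy travelling waves, in every dimension $N\gs2$, with no assumption on the size of the energy, the symmetries or the Morse index. We also show that the momentum of a slow travelling wave is given by Kelvin's formula for the impulse of its vortices, with a relative error bounded in terms of the speed $c$ alone, and that its zero set has width at least of order $1/c$. The main ingredient is a bound on the total variation of the phase in the region of low density by the potential energy. In the plane, we prove in addition that the energy is controlled by the momentum, with a sharp logarithmic factor.
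\end{abstract}

\section{Introduction and statement of the results}

This paper deals with the Gross--Pitaevskii equation
\begin{equation}\tag{GP}
 i\p_t\Psi+\Delta\Psi+(1-|\Psi|^2)\Psi=0
\end{equation}
for $\Psi:\R\times\R^N\to\C$, $N\gs2$, with $|\Psi|\to1$ at spatial infinity. It describes a superfluid of density $|\Psi|^2$ whose velocity is proportional to the gradient of the phase of $\Psi$. Its Hamiltonian is
\[
 E(u):=\frac12\int_{\R^N}|\nabla u|^2+\frac14V(u),\qquad\text{where}\qquad V(u):=\int_{\R^N}(1-|u|^2)^2 .
\]
We write $x=(x_1,x')\in\R\times\R^{N-1}$. When $u$ tends to $1$ fast enough at infinity, its momentum in the direction $x_1$ is
\[
 P(u):=\frac12\int_{\R^N}\Im\big((\bar u-1)\,\p_1u\big).
\]

\subsection{Travelling waves and their vortices}

A travelling wave is a solution $\Psi(t,x)=u(x_1-ct,x')$ of (GP). Its profile solves
\begin{equation}\tag{$\mathrm{TW}_c$}
 -ic\,\p_1u+\Delta u+(1-|u|^2)u=0 .
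\end{equation}
By conjugation we may take $c\gs0$. Finite energy solutions are constant if $c=0$ \cite{BS} or if $c>\sqrt2$ \cite{Gra03}. For $0<c<\sqrt2$ they have a limit of modulus one at infinity \cite{Gra04}, and we always normalize this limit to be $1$. Nonconstant solutions exist for every $c\in\,]0,\sqrt2[$. This is due to Mari\c{s} \cite{Maris} for $N\gs3$. In the plane, it was proved for almost every speed by Bellazzini and Ruiz \cite{BR}, and for every speed in the recent preprint \cite{GLQW} of Gui, Lai, Qin and Wei.

We call $u$ \emph{vortexless} if $u=A\ex^{i\varphi}$ for some continuous real-valued functions $A$ and $\varphi$ on $\R^N$. Otherwise, we say that $u$ \emph{has vortices}. A continuous function without zeros is vortexless, so a travelling wave which has vortices must vanish somewhere.

The computations of Jones, Putterman and Roberts \cite{JR,JPR} led to a list of conjectures known as the Roberts programme. One of them, recalled in the introduction of \cite{Maris}, states that there is a critical speed below which the travelling waves have vortices, and above which they have none. Vortexless waves with speed close to $\sqrt2$ do exist for $N=2,3$ (see \cite{BGS,CM}). For small speeds, the rigorous results concern particular families: vortex pairs \cite{BS,CP1}, vortex rings \cite{BOS,Chiron}, and configurations with several pairs or rings \cite{LW,AHLW}. The most precise description is the following planar one.

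\begin{theorem}[\cite{CP1,CP2}]\label{th:pair}
Let $N=2$. For small $c>0$, there is a solution $Q_c$ of $\TW$ with two vortices, of degrees $\pm1$ and at distance $(2+o(1))/c$ from each other, such that
\[
 cP(Q_c)\to2\pi,\qquad E(Q_c)=2\pi\ln(1/c)+O(1)\qquad\text{as }c\to0 .
\]
Given $\Lambda>0$, any travelling wave which is even in $x_2$, has large enough momentum and satisfies $E\ls2\pi\ln P+\Lambda$ belongs to this branch, up to a translation and a phase shift.
\end{theorem}

In these works, either the vortices are built into an ansatz, or they are detected by means of an upper bound on the energy. However, slow travelling waves are far from unique (see \cite{LW,AHLW} and the numerical branches of \cite{CS}), and no bound on their energy in terms of $c$ is known. To our knowledge, it was open whether a vortexless travelling wave can be arbitrarily slow. Our main result shows that it cannot.

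\begin{theorem}\label{th:main}
Let $N\gs2$. There exist $c_0>0$ and $\kappa>0$, depending only on $N$, such that, if $0<c\ls c_0$, every nonconstant finite energy solution $u$ of $\TW$ has vortices. Moreover, for every unit vector $\nu$ orthogonal to the direction of propagation, $u$ has two zeros $x$ and $y$ with
\[
 (x-y)\cdot\nu\gs\frac{\kappa}{c}.
\]
\end{theorem}

By Theorem \ref{th:pair}, the order $1/c$ is optimal in the plane. Theorem \ref{th:main} is false for $N=1$, and on the cylinders $\R\times\mathbb T^{N-1}$, since the dark solitons
\begin{equation}\label{dark}
 \sqrt{1-c^2/2}\;\tanh\Big(\frac{\sqrt{2-c^2}}{2}\,x_1\Big)+\frac{ic}{\sqrt2},\qquad 0<c<\sqrt2,
\end{equation}
never vanish. As pointed out in \cite{Maris}, slow waves without vortices also exist in $\R^N$ for nonlinearities of cubic-quintic type.

\subsection{Kelvin's formula for the momentum}

We shall deduce Theorem \ref{th:main} from a quantitative statement. For a finite energy travelling wave $u$ and $x'\in\R^{N-1}$, set
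\begin{equation}\label{def:n}
 n_u(x'):=\frac1{2\pi}\int_\R\Im\Big(\frac{\p_1u}{u}\Big)(x_1,x')\,dx_1 .
\end{equation}
This integral converges for every $x'$ (see subsection \ref{ss:tools}). If the line $\R\times\{x'\}$ contains no zero of $u$, then $n_u(x')$ is the winding number around $0$ of the closed curve $x_1\mapsto u(x_1,x')$. For instance, if $N=3$ and $u$ vanishes transversally along closed curves, then $\int n_u$ is the algebraic area enclosed by the projection of these curves on the plane $\{x_1=0\}$. In an ideal fluid, Kelvin's impulse is the product of this area and the circulation.

\begin{theorem}\label{th:kelvin}
Let $N\gs2$. There exists $K$, depending only on $N$, such that, for every $c\in\,]0,\sqrt2[$ and every nonconstant finite energy solution $u$ of $\TW$, we have $P(u)>0$, $n_u\in L^1(\R^{N-1})$ and
\[
 \Big|P(u)-\pi\int_{\R^{N-1}}n_u\Big|\ls K\varepsilon_N(c)P(u),
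 \qquad\text{where}\qquad
 \varepsilon_N(c):=\begin{cases}c&\text{if }N\gs3,\\ c\sqrt{\ln(2/c)}&\text{if }N=2.\end{cases}
\]
\end{theorem}

Asymptotic formulas of this type were obtained in \cite{BS,BOS,CP2} from the concentration of the Jacobian, which requires an upper bound on the energy. Here the error is uniform over all solutions, and the formula involves the actual zeros of $u$.

In the plane, the field $\Im(\nabla u/u)$ extends to a smooth curl-free field outside a finite set, and its circulation around each point of this set is an integer multiple of $2\pi$ (see subsection \ref{ss:plane}). We call \emph{vortices} the points $a_k$ at which this integer $d_k$ is nonzero. They are zeros of $u$, and $d_k$ is the usual degree when $a_k$ is an isolated zero.

\begin{corollary}\label{cor:plane}
Let $N=2$, $0<c\ls c_0$, and let $u$ be a nonconstant finite energy solution of $\TW$, with vortices $a_k=(a_{k,1},a_{k,2})$ of degrees $d_k$. Then $\sum_kd_k=0$ and
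\[
 \Big|P(u)-\pi\sum_kd_k\,a_{k,2}\Big|\ls Kc\sqrt{\ln(2/c)}\;P(u).
\]
Furthermore, there are two vortices with $d_k>0>d_l$ and $a_{k,2}-a_{l,2}\gs\kappa/c$.
\end{corollary}

\subsection{Two a priori estimates}

Let us explain the difficulty. If $u=\rho\ex^{i\varphi}$ does not vanish, then $P(u)=-\frac12\int(1-\rho^2)\p_1\varphi$. The classical integral identities (see \cite{BGS}) give $\int\rho^2|\nabla\varphi|^2=cP(u)$ and $V(u)\ls2cP(u)$. By the Cauchy--Schwarz inequality, they imply $\min\rho\ls c/\sqrt2$. This is no contradiction: the dark solitons \eqref{dark} achieve equality. To go further, one has to bound $\int|\nabla\varphi|$ on the set where $\rho$ is small, while the energy only contains $\rho^2|\nabla\varphi|^2$. Since this set may be arbitrarily large, the bound must be linear in its volume. This is the content of the next result, in which $|\cdot|$ also denotes the Lebesgue measure.

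\begin{theorem}\label{th:phase}
There exists $K$, depending only on $N$, with the following property. If $1\ls\mu\ls2$ and $U\not\equiv0$ is a smooth solution of
\begin{equation}\label{GL}
 \Delta U+(\mu-|U|^2)U=0\quad\text{in }\R^N,\qquad |U|\ls2,
\end{equation}
then
\[
 \int_{\{|U|\ls1/2\}}\Big|\Im\Big(\frac{\nabla U}{U}\Big)\Big|\ls K\,\big|\{|U|<3/4\}\big| .
\]
\end{theorem}

\begin{remark}
This estimate cannot be obtained by summing uniform bounds on unit balls. Indeed, for the planar vortex $U=f_d(r)\ex^{id\theta}$, the integral of $|\Im(\nabla U/U)|$ on the unit disc is $2\pi|d|$, which is not bounded.
\end{remark}

Theorem \ref{th:phase} is a nonlinear counterpart of the upper bound of Donnelly and Fefferman \cite{DF} for nodal sets of eigenfunctions. Like their proof and that of Lin \cite{Lin}, ours combines holomorphic extension with a doubling inequality. Frequency functions were applied to level sets of Ginzburg--Landau solutions by Kukavica \cite{Kuk}, and the integral of $|\nabla\arg f|$, for holomorphic $f$, is used in nodal geometry in \cite{NPS}. The new points are the choice of a scale adapted to the size of $U$, and a doubling inequality whose exponent is linear in that scale.

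Our second estimate is specific to the plane. For $N\gs3$, the Pohozaev identities imply $E\ls2cP$. For $N=2$ they give no upper bound on the kinetic energy, and we replace them by the following result.

\begin{theorem}\label{th:energy}
There exists an absolute constant $K$ such that, for $N=2$ and $0<c<\sqrt2$, every finite energy solution of $\TW$ satisfies
\[
 E(u)\ls K\,cP(u)\ln(2/c).
\]
\end{theorem}

The waves $Q_c$ of Theorem \ref{th:pair} show that the logarithm is the right factor as $c\to0$.

We stress that we prove the part of the conjecture which concerns slow waves. We do not prove that all travelling waves with speed close to $\sqrt2$ are vortexless, nor that a single speed separates the two regimes.

\bigbreak
Section \ref{sec:phase} contains the proof of Theorem \ref{th:phase}. In section \ref{sec:TW}, we return to travelling waves and prove, in this order, Theorems \ref{th:energy}, \ref{th:kelvin} and \ref{th:main} and Corollary \ref{cor:plane}. Throughout, $K$ denotes a constant depending only on $N$, which may change from line to line, and $\langle a,b\rangle:=\Re(a\bar b)$.

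\section{Proof of the phase estimate (Theorem \ref{th:phase})}\label{sec:phase}

In this section, $U\not\equiv0$ is a fixed solution of \eqref{GL}. We first describe the argument.

To each point $x$ we attach the radius $r=\ell(x)$ at which the maximum of $|U|$ on $B(x,r)$ is about $\ex^{-6r}$. On this ball, the cubic term is so small that $U$ behaves like a solution of the Helmholtz equation. In particular, it has a bounded holomorphic extension to a complex neighbourhood of size comparable to $r$. On the other hand, a convexity inequality shows that the maximum of $|U|$ on a proportionally smaller ball is still at least $\ex^{-Kr}$. Hence, along a typical segment of length comparable to $r$, the argument of $U$ varies by $O(r)$. The mean value of $|\Im(\nabla U/U)|$ on the smaller ball is therefore bounded, and a covering argument concludes.

\subsection{Preliminaries}

We shall use the interior estimate
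\begin{equation}\label{grad}
 |\nabla f(p)|\ls K\Big(\frac1s\sup_{B(p,s)}|f|+s\sup_{B(p,s)}|\Delta f|\Big),
\end{equation}
in dimensions $N$ and $N+1$. It shows that $|\nabla U|\ls K$ and, by induction, that all the derivatives of $U$ are bounded.

For $x\in\R^N$, the function $r\mapsto\ex^{6(r-1)}\max_{\bar B(x,r)}|U|$ is continuous and nondecreasing. It is at most $2$ for $r=1$, and it tends to $+\infty$. We may thus define $\ell(x)$ as the largest $r\gs1$ such that
\begin{equation}\label{scale}
 \max_{\bar B(x,r)}|U|=2\ex^{-6(r-1)} .
\end{equation}

The next lemma is classical. We include its short proof.

\begin{lemma}\label{lem:complex}
Let $g$ be holomorphic near the disc $\{|t|\ls2\}\subset\C$, with $|g|\ls1$ on this disc and $g(0)\neq0$. Then
\[
 \int_{-1}^1\Big(\ln\frac1{|g(t)|}+\Big|\Im\frac{g'(t)}{g(t)}\Big|\Big)dt\ls K\ln\frac1{|g(0)|}.
\]
\end{lemma}

\begin{proof}
Let $\lambda:=-\ln|g(0)|$, and let $t_1,\dots,t_m$ be the zeros of $g$ in $\{|t|<3/2\}$, with multiplicity. By Jensen's formula, $m\ln(4/3)\ls\lambda$. In this disc, write
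\[
 g=\ex^F\prod_{j=1}^mB_j,\qquad B_j(t):=\frac{\frac32(t-t_j)}{\frac94-\bar t_jt}.
\]
The maximum principle gives $\Re F\ls0$, and $\Re F(0)\gs-\lambda$ because $|B_j(0)|\ls1$. By Harnack's inequality, $|\Re F|+|F'|\ls K\lambda$ on $\{|t|\ls1\}$.

On $[-1,1]$ we have $|B_j(t)|\gs\frac25|t-t_j|$, hence $\int_{-1}^1\ln(1/|B_j|)\ls K$. Finally, $\int_\R|\Im\frac1{t-\zeta}|\,dt\ls\pi$ for every $\zeta\in\C$, hence $\int_{-1}^1|\Im(B_j'/B_j)|\ls2\pi$. It remains to add up these bounds.
\end{proof}

\subsection{Holomorphic extension at the scale $\ell(x)$}

\begin{lemma}\label{lem:upper}
There exists $\gamma\in\,]0,1/4[$, depending only on $N$, with the following property. Let $r\gs1$ and assume that $|U|\ls2\ex^{-6(r-1)}$ in $B(x,r)$. Then, for every $y\in B(x,r/2)$ and every unit vector $\nu$, the function $t\mapsto U(y+t\nu)$ extends from $]-\gamma r,\gamma r[$ to a holomorphic function on $\{|t|<\gamma r\}$, of modulus at most $M:=18$.
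\end{lemma}

\begin{proof}
We may take $x=0$. Let $\delta:=2\ex^{-6(r-1)}$ and $k:=\sqrt\mu\ls\sqrt2$. As in \cite{Lin}, we remove the linear term by adding a variable. In the unit ball of $\R^N\times\R$, set
\[
 W(\xi,\sigma):=\delta^{-1}\ex^{kr(\sigma-1)}U(r\xi).
\]
Then $|W|\ls1$ and
\[
 \Delta W=b(\sigma)W^2\overline W,\qquad b(\sigma):=r^2\delta^2\ex^{2kr(1-\sigma)} .
\]
On the complex disc $\{|\sigma|\ls2\}$, we have $|b|\ls4\ex^{12}r^2\ex^{(6\sqrt2-12)r}\ls K$. By Cauchy's inequalities,
\begin{equation}\label{bder}
 |b^{(j)}|\ls Kj!\ls K\frac{j!}{(j+1)^2}\,4^j\qquad\text{on }[-1,1].
\end{equation}

We now follow the classical inductive proof of analyticity (see \cite{Fri}). Let $d(p):=1-|p|$. We claim that, for some $\Lambda\gs4$ depending only on $N$,
\begin{equation}\label{induction}
 |\p^\alpha W(p)|\ls\frac{m!}{(m+1)^2}\Big(\frac{\Lambda}{d(p)}\Big)^m\qquad\text{for }|\alpha|=m,\ |p|<1 .
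\end{equation}
This holds for $m=0$. Assume it up to order $m$, and let $|\alpha|=m$. We use Leibniz' rule, \eqref{bder} and the inequality $\sum_{j=0}^m(j+1)^{-2}(m-j+1)^{-2}\ls K(m+1)^{-2}$ to get
\[
 |\Delta\p^\alpha W|=|\p^\alpha(bW^2\overline W)|\ls K\frac{m!}{(m+1)^2}\Big(\frac\Lambda d\Big)^m,
\]
with $K$ independent of $m$ and $\Lambda$. Let $s:=d(p)/(m+2)$. On $B(p,s)$ we have $d^{-m}\ls\ex\,d(p)^{-m}$, so \eqref{grad} yields
\[
 |\nabla\p^\alpha W(p)|\ls K\Big(\frac1s+s\Big)\frac{m!}{(m+1)^2}\Big(\frac\Lambda{d(p)}\Big)^m
 \ls K_1\frac{(m+1)!}{(m+2)^2}\,\frac{\Lambda^m}{d(p)^{m+1}},
\]
where $K_1$ depends only on $N$. The claim follows with $\Lambda:=\max(4,K_1)$.

Since $U(y)=\delta\ex^{kr}W(y/r,0)$ and $\delta\ex^{kr}\ls2\ex^{\sqrt2}<9$, we deduce that
\begin{equation}\label{analytic}
 |(\nu\cdot\nabla)^mU(y)|\ls9\,m!\,(4N\Lambda/r)^m\qquad\text{for }|y|\ls3r/4 .
\end{equation}
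Let $\gamma:=1/(8N\Lambda)$ and $|y|<r/2$. The Taylor series of $t\mapsto U(y+t\nu)$ at $0$ converges for $|t|<\gamma r$, and its sum is bounded by $18$. By \eqref{analytic}, this sum equals $U(y+t\nu)$ when $t$ is real.
\end{proof}

For $r=1$, the hypothesis of the lemma holds at every point. Thus \eqref{analytic} also shows that $U$ is real-analytic. In particular, its zero set is negligible.

\subsection{A lower bound on smaller balls}

\begin{lemma}\label{lem:lower}
For every $\theta\in\,]0,1[$, there exists $K_\theta$, depending only on $N$ and $\theta$, such that, for $x\in\R^N$ and $r\gs1$,
\[
 \max_{\bar B(x,r)}|U|\gs\ex^{-6r}\qquad\Longrightarrow\qquad\max_{\bar B(x,\theta r)}|U|\gs\ex^{-K_\theta r}.
\]
\end{lemma}

\begin{proof}
We take $x=0$ and use a frequency function with Gaussian weight, in the manner of Poon \cite{Poon}. Let $\Gamma_\tau(y):=(4\pi\tau)^{-N/2}\ex^{-|y|^2/4\tau}$ for $\tau>0$, and
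\[
 h(\tau):=\int_{\R^N}|U|^2\Gamma_\tau,\qquad q(\tau):=\int_{\R^N}|U|^4\Gamma_\tau,\qquad D(\tau):=\tau\int_{\R^N}|\nabla U|^2\Gamma_\tau .
\]

\medskip
\noindent\emph{Step 1: $G(\tau):=\ln h(\tau)+(2N+4)\tau$ is a convex function of $\ln\tau$.}

\smallskip
A dot stands for $\tau\frac d{d\tau}$. If $F$ and its derivatives are bounded, then
\[
 \tau\frac{d}{d\tau}\int F\,\Gamma_\tau=\tau\int\Delta F\,\Gamma_\tau=\frac12\int(y\cdot\nabla F)\,\Gamma_\tau .
\]
With $Z:=y\cdot\nabla U$, this gives
\begin{equation}\label{hdot}
 \dot h=\int\langle U,Z\rangle\Gamma_\tau=2D-2\tau(\mu h-q),\qquad
 \dot q=2\int|U|^2\langle U,Z\rangle\Gamma_\tau .
\end{equation}
Next, we integrate by parts, using $\nabla\Gamma_\tau=-y\Gamma_\tau/(2\tau)$ and \eqref{GL}:
\[
 \dot D=\tau\sum_{j=1}^N\int\langle\p_jU,\p_jZ\rangle\Gamma_\tau
 =\frac12\int|Z|^2\Gamma_\tau-\tau\int\langle\Delta U,Z\rangle\Gamma_\tau
 =\frac12\int|Z|^2\Gamma_\tau+\tau\Big(\mu\dot h-\frac12\dot q\Big).
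\]
When we differentiate the second expression of $\dot h$ in \eqref{hdot}, the terms $2\tau\mu\dot h$ cancel, and we obtain
\[
 \ddot h=\int|Z|^2\Gamma_\tau+\tau\dot q-2\tau(\mu h-q).
\]
The function $\tau^{N/2}q(\tau)$ is nondecreasing and $q\ls4h$. Therefore $\dot q\gs-\frac N2q\gs-2Nh$, and
\[
 \ddot h\gs\int|Z|^2\Gamma_\tau-(2N+4)\tau h .
\]
By the Cauchy--Schwarz inequality, $\dot h^2\ls h\int|Z|^2\Gamma_\tau$. Hence $(h\ddot h-\dot h^2)/h^2\gs-(2N+4)\tau$, that is $\ddot G\gs0$.

\medskip
\noindent\emph{Step 2: conclusion.}

\smallskip
Since $h\ls4$, we have $G(\ex r)\ls Kr$. By hypothesis, and because $|\nabla U|\ls K$, we have $|U|\gs\frac12\ex^{-6r}$ on a ball of radius $\ex^{-6r}/K$ contained in $B(0,r+1)$. On that ball, $\Gamma_r\gs\ex^{-Kr}$. Thus $G(r)\gs-Kr$. For any $L\gs1$, Step 1 then gives
\[
 G(r\ex^{-L})\gs(L+1)G(r)-L\,G(\ex r)\gs-KLr .
\]
It follows that $h(r\ex^{-L})\gs\ex^{-K_2Lr}$, with $K_2$ depending only on $N$. On the other hand, $\int_{\{|y|>R\}}\Gamma_\tau\ls2^{N/2}\ex^{-R^2/8\tau}$, so that
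\[
 \ex^{-K_2Lr}\ls h(r\ex^{-L})\ls\max_{\bar B(0,\theta r)}|U|^2+2^{2+N/2}\exp\Big(-\frac{\theta^2\ex^L}{8}\,r\Big).
\]
We fix $L$, depending only on $N$ and $\theta$, so large that the last term is at most $\frac12\ex^{-K_2Lr}$ for all $r\gs1$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:phase} completed}

For $x\in\R^N$, set $s(x):=\gamma\ell(x)/8$, with $\gamma$ given by Lemma \ref{lem:upper}. In the first two steps, $x$ is fixed and we write $r=\ell(x)$ and $s=s(x)$. By \eqref{scale}, Lemmas \ref{lem:upper} and \ref{lem:lower} both apply.

\medskip
\noindent\emph{Step 1: we have $\int_{B(x,2s)}\ln(M/|U|)\ls Kr^{N+1}$.}

\smallskip
Lemma \ref{lem:lower}, with $\theta=\gamma/8$, provides $y_0\in\bar B(x,s)$ such that $|U(y_0)|\gs\ex^{-Kr}$. Let $\nu$ be a unit vector. Since $6s<\gamma r$, Lemma \ref{lem:upper} allows us to apply Lemma \ref{lem:complex} to $g(t)=U(y_0+3st\nu)/M$. This gives
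\[
 \int_{-3s}^{3s}\ln\frac{M}{|U(y_0+t\nu)|}\,dt\ls Ks\ln\frac M{|U(y_0)|}\ls Kr^2 .
\]
The integrand is nonnegative. In polar coordinates centered at $y_0$, we obtain $\int_{B(y_0,3s)}\ln(M/|U|)\ls Kr^{N+1}$, and $B(y_0,3s)$ contains $B(x,2s)$.

\medskip
\noindent\emph{Step 2: we have $\int_{B(x,s)}|\Im(\nabla U/U)|\ls Kr^N$.}

\smallskip
Let $w_j:=\Im(\p_jU/U)$, and let $(\vec e_j)$ be the canonical basis. For $y\in B(x,2s)$ with $U(y)\neq0$, Lemma \ref{lem:complex} applied to $g(t)=U(y+st\vec e_j)/M$ yields
\[
 \int_{-s}^s|w_j(y+t\vec e_j)|\,dt\ls K\ln\frac M{|U(y)|}.
\]
We integrate over $y\in B(x,2s)$. For $|t|\ls s$, the ball $B(x,2s)+t\vec e_j$ contains $B(x,s)$. By Step 1, we get $2s\int_{B(x,s)}|w_j|\ls Kr^{N+1}$, and $s$ is a fixed multiple of $r$.

\medskip
\noindent\emph{Step 3: covering.}

\smallskip
We claim that, if $|U(x)|\ls1/2$, then
\begin{equation}\label{volume}
 \ell(x)^N\ls K\,\big|B(x,s(x)/3)\cap\{|U|<3/4\}\big| .
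\end{equation}
Indeed, if $\ell(x)\gs2$, then $|U|\ls2\ex^{-6}$ on the whole ball, by \eqref{scale}. If $\ell(x)\ls2$, the bound $|\nabla U|\ls K$ shows that $|U|<3/4$ on a ball centered at $x$ whose radius depends only on $N$.

Let $S$ be a compact subset of $\{|U|\ls1/2\}$. By Vitali's lemma, there are finitely many points $x^{(i)}\in S$ such that the balls $B(x^{(i)},s(x^{(i)})/3)$ are disjoint and the balls $B(x^{(i)},s(x^{(i)}))$ cover $S$. By Step 2 and \eqref{volume},
\[
 \int_S\Big|\Im\Big(\frac{\nabla U}U\Big)\Big|\ls K\sum_i\ell(x^{(i)})^N\ls K\,\big|\{|U|<3/4\}\big| .
\]
Since $S$ is arbitrary, the theorem is proved.\hfill$\Box$

\section{Properties of finite energy travelling waves and proof of Theorem \ref{th:main}}\label{sec:TW}

\subsection{Tools}\label{ss:tools}

We collect the known facts that we need. The references use the opposite sign in front of $ic\p_1u$, which amounts to replacing $u$ by $\bar u$.

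\begin{theorem}[\cite{Farina,Gra03,Gra04}; see also section 2 of \cite{BGS}]\label{th:tools}
Let $N\gs2$, $0<c<\sqrt2$, and let $u$ be a finite energy solution of $\TW$.
\begin{enumerate}
\item The function $u$ is smooth and $|u|^2\ls1+c^2/4$.
\item After a phase shift, there is a constant $M_u$, depending on $u$, such that
\[
 |u(x)-1|\ls\frac{M_u}{(1+|x|)^{N-1}},\qquad|\nabla u(x)|+\big|1-|u(x)|^2\big|\ls\frac{M_u}{(1+|x|)^N}.
\]
\item The Pohozaev identities hold:
\[
 \int_{\R^N}|\p_1u|^2=E(u),\qquad\int_{\R^N}|\p_ju|^2=E(u)-cP(u)\quad\text{for }2\ls j\ls N .
\]
\end{enumerate}
\end{theorem}

From now on, $u$ is as in this theorem, and we write $E$, $V$, $P$, $n$ for $E(u)$, $V(u)$, $P(u)$, $n_u$. We also set
\[
 \eta:=1-|u|^2,\qquad w:=\Im\Big(\frac{\p_1u}u\Big),\qquad\Omega:=\{|u|\ls1/2\}.
\]
Note that $|\eta|\ls1$, that $\Omega$ is compact, and that $V\ls4E$. Summing the Pohozaev identities gives $V/2=cP-(N-2)(E-cP)$, and $E-cP\gs0$. Hence
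\begin{equation}\label{poho}
 V\ls2cP,\qquad V=2cP\ \text{ if }N=2,\qquad E\ls2cP\ \text{ if }N\gs3 .
\end{equation}

The function
\begin{equation}\label{gauge}
 U(x):=\ex^{-icx_1/2}u(x)
\end{equation}
solves \eqref{GL} with $\mu=1+c^2/4$. In particular, $u$ is real-analytic and $|\nabla u|\ls K$. Moreover, $w=\Im(\p_1U/U)+c/2$, and $\eta>7/16$ on $\{|u|<3/4\}$. Theorem \ref{th:phase} therefore gives
\begin{equation}\label{key}
 |\Omega|+\int_\Omega|w|\ls KV .
\end{equation}

On each line $\R\times\{x'\}$, the analytic function $u$ has finitely many zeros. Near such a zero $t_0$, we have $u=(x_1-t_0)^mg(x_1)$ with $g(t_0)\neq0$, so $w=\Im(g'/g)$ is bounded. As $w=O(|x|^{-N})$ at infinity, the integral \eqref{def:n} converges. On the open set of $x'$ for which the line avoids the zeros of $u$, the function $n$ is continuous and integer-valued, hence locally constant. It vanishes for large $|x'|$, since $|u-1|<1/2$ on the line. By \eqref{key} and the decay of $w$, we have $n\in L^1(\R^{N-1})$.

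\subsection{The energy bound in the plane (Theorem \ref{th:energy})}

Here $N=2$ and $z=x_1+ix_2$. By Theorem \ref{th:tools} and \eqref{poho},
\begin{equation}\label{E2}
 E=\int_{\R^2}|\p_2U|^2+\frac V2 .
\end{equation}
We estimate this integral by means of the Hopf differential of $U$, a standard tool for the Ginzburg--Landau equation since \cite{BBH}:
\[
 \omega:=4\,\p_zU\,\p_z\bar U=|\p_1U|^2-|\p_2U|^2-2i\langle\p_1U,\p_2U\rangle .
\]
We use the decomposition
\begin{equation}\label{split}
 2|\p_2U|^2=\big(|\nabla U|^2-|\omega|\big)+\big(|\omega|-\Re\omega\big),
\end{equation}
in which both terms are nonnegative.

\medskip
\noindent\emph{Step 1: we have $\int_{\R^2}(|\nabla U|^2-|\omega|)\ls K\sqrt{VE}$.}

\smallskip
The matrix $(\langle\p_jU,\p_kU\rangle)_{j,k}$ has eigenvalues $(|\nabla U|^2\pm|\omega|)/2$. Therefore $|\nabla U|^2-|\omega|\ls2|\nu\cdot\nabla U|^2$ for every unit vector $\nu$. Outside $\Omega$, we choose $\nu$ orthogonal to $\Im(\nabla U/U)$, so that $|\nu\cdot\nabla U|\ls\big|\nabla|U|\big|\ls|\nabla\eta|$. In $\Omega$, we have $|\nabla U|^2\ls K\ls K\eta^2$. Thus, in the whole plane,
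\[
 |\nabla U|^2-|\omega|\ls K(|\nabla\eta|^2+\eta^2).
\]
It remains to bound $\int|\nabla\eta|^2$. From $\TW$,
\[
 -\Delta\eta=2|\nabla u|^2-2\eta|u|^2+2c\langle u,i\p_1u\rangle .
\]
We multiply by $\eta$, integrate, and drop the nonpositive term:
\[
 \int_{\R^2}|\nabla\eta|^2\ls K\sqrt V\,\big(\|\nabla u\|_{L^4}^2+\|\nabla u\|_{L^2}\big).
\]
By the Gagliardo--Nirenberg inequality and $\TW$,
\[
 \|\nabla u\|_{L^4}^2\ls K\|u\|_{L^\infty}\|\Delta u\|_{L^2}\ls K\big(\|\eta\|_{L^2}+\|\p_1u\|_{L^2}\big)\ls K\sqrt E .
\]
Since $V\ls2\sqrt{VE}$, this proves Step 1.

\medskip
\noindent\emph{Step 2: we have $\int_{\R^2}(|\omega|-\Re\omega)\ls KV\ln(2/c)$.}

\smallskip
Let $a:=c^2/4<1/2$. Since $\Delta U=-(\eta+a)U$, we find
\[
 \p_{\bar z}\omega=-(\eta+a)\p_z|U|^2=\p_z\Big(\frac{\eta^2}2+a\eta\Big).
\]
By \eqref{gauge}, $|\omega-a|\ls K(|\nabla u|+|\eta|)$, so $\omega-a\in L^2(\R^2)$. Taking Fourier transforms, we obtain
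\begin{equation}\label{beurling}
 \omega-a=\frac12\mathcal B(\eta^2)+a\,\mathcal B\eta,
\end{equation}
where $\mathcal B=\p_z\p_{\bar z}^{-1}$ is the Beurling transform. This operator is unitary on $L^2(\R^2)$ and of weak type $(1,1)$ (see \cite{AIM}, chapter 4).

Let $\Phi(t):=\min(t,t^2/a)$ for $t\gs0$. For $\zeta\in\C$, we have
\[
 |a+\zeta|-\Re(a+\zeta)\ls4\Phi(|\zeta|).
\]
Indeed, the left-hand side is always at most $2|\zeta|$. For $|\zeta|\ls a/2$, it equals $(\Im\zeta)^2/(|a+\zeta|+\Re(a+\zeta))\ls|\zeta|^2/a$. Moreover, $\Phi(t+t')\ls4\Phi(t)+4\Phi(t')$. By \eqref{beurling},
\[
 \int_{\R^2}(|\omega|-\Re\omega)\ls K\int_{\R^2}\Phi\big(|\mathcal B(\eta^2)|\big)+K\int_{\R^2}\Phi\big(a|\mathcal B\eta|\big).
\]
The last integral is at most $a\|\mathcal B\eta\|_{L^2}^2=aV$. For the other one, note that $\|\eta^2\|_{L^1}=V$ and $\|\eta^2\|_{L^2}^2\ls V$. Hence
\[
 \big|\{|\mathcal B(\eta^2)|>t\}\big|\ls KV\min(t^{-1},t^{-2})\qquad\text{for all }t>0,
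\]
and
\[
 \int_{\R^2}\Phi\big(|\mathcal B(\eta^2)|\big)\ls KV\Big(\int_0^a\frac2a\,dt+\int_a^1\frac{dt}t+\int_1^{+\infty}\frac{dt}{t^2}\Big)=KV\big(3+2\ln(2/c)\big).
\]
As $\ln(2/c)\gs\ln\sqrt2$, Step 2 follows.

\medskip
\noindent\emph{Step 3: conclusion.}

\smallskip
By \eqref{E2}, \eqref{split} and the two previous steps, $E\ls K\sqrt{VE}+KV\ln(2/c)$. Young's inequality gives $E\ls KV\ln(2/c)$, and $V=2cP$.\hfill$\Box$

\subsection{The formula for the momentum (Theorem \ref{th:kelvin})}

We return to any dimension $N\gs2$ and assume that $u$ is not constant. Then $E>0$. By \eqref{poho} if $N\gs3$, and by Theorem \ref{th:energy} if $N=2$, we have $P>0$ and
\begin{equation}\label{VE}
 \sqrt{VE}\ls K\varepsilon_N(c)P .
\end{equation}

On each line $\R\times\{x'\}$, we have $\int_\R\p_1\Im u\,dx_1=0$, because $u$ tends to $1$ at both ends. Also, $\Im(\bar u\p_1u)=(1-\eta)w$ away from the zeros of $u$. Hence
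\[
 \frac12\int_\R\Im\big((\bar u-1)\p_1u\big)\,dx_1=\pi n(x')-\frac12\int_\R\eta w\,dx_1 .
\]
In $\Omega$, we estimate $\eta w$ by \eqref{key}. Outside $\Omega$, we have $|w|\ls2|\p_1u|$. Thus
\[
 \int_{\R^N}|\eta w|\ls KV+2\|\eta\|_{L^2}\|\p_1u\|_{L^2}\ls K\sqrt{VE}.
\]
We may therefore integrate with respect to $x'$, and we obtain
\[
 \Big|P-\pi\int_{\R^{N-1}}n\Big|=\frac12\Big|\int_{\R^N}\eta w\Big|\ls K\sqrt{VE}.
\]
Together with \eqref{VE}, this proves the theorem.\hfill$\Box$

\subsection{Proof of Theorem \ref{th:main} completed}\label{ss:main}

Since $\varepsilon_N(c)\to0$ as $c\to0$, Theorem \ref{th:kelvin} provides $c_0>0$, depending only on $N$, such that every nonconstant finite energy solution with $0<c\ls c_0$ satisfies
\begin{equation}\label{half}
 \pi\int_{\R^{N-1}}n\gs\frac P2>0 .
\end{equation}

\medskip
\noindent\emph{Step 1: $u$ has vortices.}

\smallskip
Assume that $u=A\ex^{i\varphi}$ with $A$ and $\varphi$ continuous and real-valued. Outside a large ball, we may also write $u=|u|\ex^{i\vartheta}$, with $\vartheta$ smooth and tending to $0$ at infinity. There, $\varphi-\vartheta$ is continuous with values in $\pi\Z$. The exterior of a ball is connected since $N\gs2$, so $\varphi$ has a limit at infinity.

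On each line $\R\times\{x'\}$, the function $\varphi$ is continuous. Away from the finitely many zeros of $u$, it is smooth and $\p_1\varphi=w$. Hence $2\pi n(x')=\varphi(+\infty,x')-\varphi(-\infty,x')=0$ for all $x'$. This contradicts \eqref{half}.

\medskip
\noindent\emph{Step 2: for every bounded interval $I$, we have}
\begin{equation}\label{strip}
 \int_{\{x'\,:\,x_2\in I\}}|n|\ls K(1+|I|)\,cP .
\end{equation}

Fix a smooth function $\psi$ on $[0,+\infty[$ with $\psi(t)=1/t$ for $t\gs1/4$, and set
\[
 v:=\psi(|u|^2)\,\Im(\bar u\nabla u),\qquad\tilde n(x'):=\frac1{2\pi}\int_\R v_1(x_1,x')\,dx_1 .
\]
The field $v$ is smooth, $|v|\ls K$, and $v=\Im(\nabla u/u)$ outside $\Omega$. By \eqref{key},
\begin{equation}\label{ntilde}
 \int_{\R^{N-1}}|n-\tilde n|\ls K\int_\Omega(1+|w|)\ls KV .
\end{equation}
Outside $\Omega$, the field $v$ is locally a gradient. In $\Omega$, its curl is bounded by $K|\nabla u|^2\ls K$. Hence $|\p_1v_2-\p_2v_1|\ls K\mathbf 1_\Omega$.

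Write $x'=(x_2,x'')$, where $x''$ is absent if $N=2$. We apply Stokes' formula on $\R\times[x_2,T]\times\{x''\}$. The terms at $x_1=\pm\infty$ vanish since $v\to0$, and $\tilde n(T,x'')=0$ for large $T$. Thus
\[
 |\tilde n(x_2,x'')|\ls K\int_{\R^2}\mathbf 1_\Omega(y_1,y_2,x'')\,dy_1dy_2 .
\]
Integrating over $x_2\in I$ and over $x''$, we get $\int_{\{x_2\in I\}}|\tilde n|\ls K|I|\,|\Omega|\ls K|I|V$. Together with \eqref{ntilde} and $V\ls2cP$, this proves \eqref{strip}.

\medskip
\noindent\emph{Step 3: the width of the zero set.}

\smallskip
The problem is invariant under the orthogonal transformations of $x'$, so we may assume that $\nu=\vec e_2$. The zero set of $u$ is compact, and it is nonempty by Step 1. Let $I$ be the smallest closed interval containing its projection on the $x_2$-axis.

The set $\{x':x_2\notin I\}$ consists of two half-spaces. On each of them, $n$ is locally constant and vanishes for large $|x'|$, hence vanishes identically. By \eqref{half} and \eqref{strip},
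\[
 \frac P2\ls\pi\int_{\{x_2\in I\}}|n|\ls K(1+|I|)\,cP .
\]
We divide by $P$ and obtain $1+|I|\gs1/(2Kc)$. After decreasing $c_0$, this gives $|I|\gs\kappa/c$ with $\kappa:=1/(4K)$.\hfill$\Box$

\subsection{The planar case (Corollary \ref{cor:plane})}\label{ss:plane}

We first justify the definition of the vortices, since the zeros of $u$ are not known to be isolated. The ring of real-analytic germs at a point of $\R^2$ is factorial. By the Weierstrass preparation theorem, two coprime germs have at most an isolated common zero. Taking the greatest common divisor of $\Re u$ and $\Im u$, we can therefore write $u=Ag$ near any point, where $A\not\equiv0$ is real-valued, $g$ is complex-valued, both are analytic, and $g$ does not vanish in a punctured neighbourhood of the point.

Wherever $u\neq0$, we have $\Im(\nabla u/u)=\Im(\nabla g/g)$. The zero set of $u$ is compact and has empty interior. Hence $\Im(\nabla u/u)$ extends to a smooth curl-free field outside a finite set, and its circulation around a point of this set is $2\pi$ times the degree of $g$ at that point.

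Since $u\to1$ at infinity, $\sum_kd_k=0$. We apply Stokes' formula in large half-discs above a horizontal line. The contribution of the circular part tends to $0$, because $|\nabla u|=O(|x|^{-2})$. For all but finitely many $x_2$, we obtain
\[
 n(x_2)=\sum_{a_{k,2}>x_2}d_k=-\sum_{a_{k,2}<x_2}d_k .
\]
Consequently $\int_\R n=\sum_kd_ka_{k,2}$, and the formula for $P$ follows from Theorem \ref{th:kelvin}.

If $n(x_2)>0$ at such a height, there is a vortex of positive degree above $x_2$ and one of negative degree below it. By \eqref{half}, this occurs on a set of positive measure. Let $I$ be the interval between the height of the lowest vortex of negative degree and that of the highest vortex of positive degree. Then $n\ls0$ almost everywhere outside $I$, and \eqref{half} and \eqref{strip} give
\[
 \frac P2\ls\pi\int_I|n|\ls K(1+|I|)\,cP .
\]
As in Step 3 of subsection \ref{ss:main}, we conclude that $|I|\gs\kappa/c$.\hfill$\Box$

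\begin{thebibliography}{99}

\bibitem{AHLW} W. Ao, Y. Huang, Y. Liu and J. Wei. Generalized Adler--Moser polynomials and multiple vortex rings for the Gross--Pitaevskii equation. \emph{SIAM J. Math. Anal.} 53 (2021), 6959--6992.

\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin. \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}. Princeton University Press, 2009.

\bibitem{BR} J. Bellazzini and D. Ruiz. Finite energy traveling waves for the Gross--Pitaevskii equation in the subsonic regime. \emph{Amer. J. Math.} 145 (2023), 109--149.

\bibitem{BBH} F. Bethuel, H. Brezis and F. H\'elein. \emph{Ginzburg--Landau vortices}. Birkh\"auser, 1994.

\bibitem{BGS} F. Bethuel, P. Gravejat and J.-C. Saut. Travelling waves for the Gross--Pitaevskii equation II. \emph{Comm. Math. Phys.} 285 (2009), 567--651.

\bibitem{BOS} F. Bethuel, G. Orlandi and D. Smets. Vortex rings for the Gross--Pitaevskii equation. \emph{J. Eur. Math. Soc.} 6 (2004), 17--94.

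\bibitem{BS} F. Bethuel and J.-C. Saut. Travelling waves for the Gross--Pitaevskii equation I. \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 70 (1999), 147--238.

\bibitem{Chiron} D. Chiron. Travelling waves for the Gross--Pitaevskii equation in dimension larger than two. \emph{Nonlinear Anal.} 58 (2004), 175--204.

\bibitem{CM} D. Chiron and M. Mari\c{s}. Rarefaction pulses for the nonlinear Schr\"odinger equation in the transonic limit. \emph{Comm. Math. Phys.} 326 (2014), 329--392.

\bibitem{CP1} D. Chiron and E. Pacherie. Smooth branch of travelling waves for the Gross--Pitaevskii equation in $\R^2$ for small speed. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 22 (2021), 1937--2038.

\bibitem{CP2} D. Chiron and E. Pacherie. A uniqueness result for the two-vortex traveling wave in the nonlinear Schr\"odinger equation. \emph{Anal. PDE} 16 (2023), 2173--2224.

\bibitem{CS} D. Chiron and C. Scheid. Multiple branches of travelling waves for the Gross--Pitaevskii equation. \emph{Nonlinearity} 31 (2018), 2809--2853.

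\bibitem{DF} H. Donnelly and C. Fefferman. Nodal sets of eigenfunctions on Riemannian manifolds. \emph{Invent. Math.} 93 (1988), 161--183.

\bibitem{Farina} A. Farina. From Ginzburg--Landau to Gross--Pitaevskii. \emph{Monatsh. Math.} 139 (2003), 265--269.

\bibitem{Fri} A. Friedman. On the regularity of the solutions of nonlinear elliptic and parabolic systems of partial differential equations. \emph{J. Math. Mech.} 7 (1958), 43--59.

\bibitem{Gra03} P. Gravejat. A non-existence result for supersonic travelling waves in the Gross--Pitaevskii equation. \emph{Comm. Math. Phys.} 243 (2003), 93--103.

\bibitem{Gra04} P. Gravejat. Decay for travelling waves in the Gross--Pitaevskii equation. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 21 (2004), 591--637.

\bibitem{GLQW} C. Gui, S. Lai, G. Qin and J. Wei. Planar Gross--Pitaevskii traveling waves at every subsonic speed. Preprint, arXiv:2609.08906 (2026).

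\bibitem{JPR} C. A. Jones, S. J. Putterman and P. H. Roberts. Motions in a Bose condensate V. Stability of solitary wave solutions of nonlinear Schr\"odinger equations in two and three dimensions. \emph{J. Phys. A} 19 (1986), 2991--3011.

\bibitem{JR} C. A. Jones and P. H. Roberts. Motions in a Bose condensate IV. Axisymmetric solitary waves. \emph{J. Phys. A} 15 (1982), 2599--2619.

\bibitem{Kuk} I. Kukavica. Level sets for the stationary solutions of the Ginzburg--Landau equation. \emph{Calc. Var. Partial Differential Equations} 5 (1997), 511--521.

\bibitem{Lin} F.-H. Lin. Nodal sets of solutions of elliptic and parabolic equations. \emph{Comm. Pure Appl. Math.} 44 (1991), 287--308.

\bibitem{LW} Y. Liu and J. Wei. Multivortex traveling waves for the Gross--Pitaevskii equation and the Adler--Moser polynomials. \emph{SIAM J. Math. Anal.} 52 (2020), 3546--3579.

\bibitem{Maris} M. Mari\c{s}. Traveling waves for nonlinear Schr\"odinger equations with nonzero conditions at infinity. \emph{Ann. of Math.} 178 (2013), 107--182.

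\bibitem{NPS} F. Nazarov, L. Polterovich and M. Sodin. Sign and area in nodal geometry of Laplace eigenfunctions. \emph{Amer. J. Math.} 127 (2005), 879--910.

\bibitem{Poon} C.-C. Poon. Unique continuation for parabolic equations. \emph{Comm. Partial Differential Equations} 21 (1996), 521--539.

\end{thebibliography}

\end{document}
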